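\documentclass[12pt,a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hD}{\hat{\mathcal{D}}}
\newcommand{\hX}{\hat{\mathcal{X}}}
\newcommand{\hY}{\hat{\mathcal{Y}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\plus}{\stackrel{+}{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}

\newtheorem{theorem}{Theorem}[section]
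\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title{Lifting of recollements via Brown representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Saor\'in and Zvonareva on lifting
recollements to unbounded derived categories, and of their criterion for lifting
torsion torsion-free triples (TTF triples). The lifted triple, the ladder and the
required cogenerators all come from Brown representability, applied inside the
terms of the triple. As a consequence, the TTF triple can be lifted without
assuming that any of the categories is algebraic. An example shows that the
cogeneration hypothesis in the criterion cannot be omitted.
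\end{abstract}

\maketitle

\section{Introduction}

A recollement $(\cY\equiv\cD\equiv\cX)$, in the sense of Beilinson, Bernstein and
Deligne \cite{BBD}, describes a triangulated category $\cD$ in terms of two others
by means of six functors
\begin{equation}\label{rec}
\xymatrix@C=3pc{\cY \ar[r]^{i_*}& \cD \ar@<3ex>[l]_{i^!}\ar@<-3ex>[l]_{i^*}
\ar[r]^{j^*} & \cX. \ar@<3ex>[l]_{j_*}\ar@<-3ex>[l]_{j_!}}
\end{equation}
Many recollements are first found for derived categories with boundedness or
finiteness conditions, and one would like to extend them to the unbounded derived
categories, where coproducts exist. This was studied for right bounded derived
categories by Nicol\'as and Saor\'in \cite{NS}, following work of K\"onig
\cite{Koe}, and for rings and algebras in \cite[Section 4]{AKL} and
\cite[Section 4]{AKLY}. Saor\'in and Zvonareva \cite{SZ} gave a criterion for
lifting the TTF triple of (\ref{rec}) to a compactly generated category
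$\hD\supseteq\cD$ and used it to prove the following result (the terminology is
recalled in Section \ref{sect.prel}).

\begin{theorem*}[{\cite[Introduction and Theorem 3.14]{SZ}}]
Fix $\star\in\{\emptyset,+,-,b\}$ and $\dagger\in\{\emptyset,fl\}$, a small dg
category $\cA$ and small $K$-linear categories $\cB$ and $\cC$. Consider a
recollement
$(\cD^\star_\dagger(\cB)\equiv\cD^\star_\dagger(\cA)\equiv\cD^\star_\dagger(\cC))$
whose three terms contain the compact objects and whose functors
$j_!,j^*,i^*,i_*$ preserve them. Then it lifts, up to equivalence, to a
recollement $(\cD(\cB)\equiv\cD(\cA)\equiv\cD(\cC))$ forming the upper part of a
ladder of height two.
\end{theorem*}

The goal of this paper is a simpler proof of this theorem and of the criterion.
The compact objects determine a candidate $(\cU,\cV,\cW)$ for the lifted triple.
The difficulty is the inclusion $\Img(j_!)\subseteq\cU$, which holds if
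$\Img(i_*)$ cogenerates $\cV$. In \cite{SZ} this is checked by transport of
structure. Neeman's localization theorem and Keller's Morita theorem give an
equivalence $\cD(\cB)\simeq\cV$. Since it need not extend $i_*$, one has to prove
that it carries $\cD^\star_\dagger(\cB)$ onto $\Img(i_*)$. Cogenerators are then
constructed in $\cD(\cB)$ and moved to $\cV$, and a second comparison of the same
kind is made for $\cD(\cC)$.

We avoid both comparisons by constructing the cogenerators in $\cV$ itself. For a
compact object $Y$, let $I_Y$ be the Brown--Comenetz dual of $i_*Y$
\emph{formed in $\cV$}. For each compact object $C$ of $\hD$ one has
\[
\Hom(C,I_Y[k])\cong\Hom(Y,i^*C[-k])^\vee ,
\]
where $(-)^\vee$ is the dual with respect to an injective cogenerator over $K$.
The right hand side involves only compact objects of $\cD(\cB)$, so one reads off
that $I_Y\in\cV\cap\cD=\Img(i_*)$. Keller's theorem is needed only at the end, to
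identify the outer terms. The criterion and the ladder also follow directly from
Brown representability, with no analysis of Milnor colimits or of the compact
objects of a Verdier quotient. The argument proves more: Theorem \ref{thm.main}
lifts the TTF triple without any algebraicity hypothesis, under one condition that
covers both \cite[Corollary 3.12]{SZ} and \cite[Theorem 3.14]{SZ}.

Several ingredients come from earlier work. The candidate triple, the reduction to
cogeneration and the use of the duals of \cite{BC} as cogenerators are due to
\cite{SZ}. Applying Brown representability to truncations of generators is a
standard device, see \cite{J} and \cite[proof of Proposition 2]{NS}, and an
abstract criterion for lifting is given in \cite[Proposition 1]{NS}. The converse
problem of restricting decompositions to subcategories defined by boundedness
conditions is treated in \cite[Theorem 3.1.1]{Bo}, by an adjunction like
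(\ref{key}) below, and in \cite[Section 6]{KPV}. Brown--Comenetz duals in
recollements are also studied in \cite{CSZ}. We do not discuss the second part of
\cite{SZ}, on gluing silting sets.

The paper has three further sections. Section \ref{sect.prel} fixes the
terminology and states the two classical theorems that we use, both of which are
also used in \cite{SZ}. Section \ref{sect.lift} contains the proofs. The theorem
above needs only Lemma \ref{lem.brown}, Proposition \ref{prop.triple} and
Theorem \ref{thm.main}, while the criterion is Theorem \ref{thm.criterion}. In
Section \ref{sect.example} we show that preservation of compact objects alone does
not suffice to lift a TTF triple.

\section{Preliminaries}\label{sect.prel}

Categories and functors are linear over a commutative ring $K$, and subcategories
are strictly full. Let $\cS$ be a class of objects in a triangulated category
$\cT$. We write $\cS^\perp$ (resp.\ ${}^\perp\cS$) for the subcategory of objects
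$M$ with $\Hom(\cS,M)=0$ (resp.\ $\Hom(M,\cS)=0$). The class $\cS$
\emph{generates} (resp.\ \emph{cogenerates}) $\cT$ if no nonzero object has all its
shifts in $\cS^\perp$ (resp.\ ${}^\perp\cS$). Its thick closure is $\thick(\cS)$.
When $\cT$ has coproducts, $\Loc(\cS)$ is the smallest \emph{localizing}
subcategory (triangulated and closed under coproducts) containing $\cS$. It is
generated by $\cS$, because the left orthogonal of the shifts of any object is
localizing.

\subsection{TTF triples and recollements:}\label{sub.ttf}
For the facts in this subsection see \cite[Section 1.4]{BBD} and
\cite[Section 2.2]{NS}. A \emph{semi-orthogonal decomposition} of $\cT$ is a pair
$(\cU,\cV)$ of triangulated subcategories such that $\Hom(\cU,\cV)=0$ and each
object $M$ has a \emph{truncation triangle} $U\lra M\lra V\plus$ with $U\in\cU$ and
$V\in\cV$. Then $\cV=\cU^\perp$ and $\cU={}^\perp\cV$, and the truncations
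$M\mapsto U$ and $M\mapsto V$ are respectively right and left adjoint to the
inclusions. A \emph{TTF triple} $(\cU,\cV,\cW)$ consists of two such decompositions
$(\cU,\cV)$ and $(\cV,\cW)$.

The diagram (\ref{rec}) of triangulated functors is a \emph{recollement} if
$i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$, the functors
$i_*,j_!,j_*$ are fully faithful, $j^*i_*=0$, and the adjunction maps fit into
triangles
\begin{gather}
j_!j^*D\lra D\lra i_*i^*D\plus,\tag{I}\\
i_*i^!D\lra D\lra j_*j^*D\plus \tag{II}
\end{gather}
for all $D\in\cD$. In that case $\Ker(j^*)=\Img(i_*)$, $\Ker(i^!)=\Img(j_*)$, and
$(\Img(j_!),\Img(i_*),\Img(j_*))$ is a TTF triple. Every TTF triple
$(\cU,\cV,\cW)$ in $\cT$ arises from a recollement $(\cV\equiv\cT\equiv\cW)$ in
which $i_*,j_*$ are the inclusions and the other four functors are given by
truncation. In particular $\cW\simeq\cU$.

A recollement is the \emph{upper part of a ladder of height two} if $i^!$ and $j_*$
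have right adjoints which form a recollement $(\cX\equiv\cD\equiv\cY)$ together with
$j^*,j_*,i_*,i^!$. By the above correspondence, this happens when its triple
$(\cU,\cV,\cW)$ is \emph{extendable to the right}, that is, when
$(\cV,\cW,\cW^\perp)$ is a TTF triple too.

Let $\cY,\cD,\cX$ be thick subcategories of $\hY,\hD,\hX$. A TTF triple in $\cD$
\emph{lifts} to a TTF triple $(\cU,\cV,\cW)$ in $\hD$ if it equals
$(\cU\cap\cD,\cV\cap\cD,\cW\cap\cD)$. As in \cite{SZ}, the recollement (\ref{rec})
\emph{lifts} to a recollement $(\hY\equiv\hD\equiv\hX)$ if its six functors are
isomorphic to the restrictions of the six functors of the latter. It \emph{lifts up
to equivalence} if its TTF triple lifts to that of the latter.

\subsection{Compact objects and boundedness:}
Suppose that $\cT$ has coproducts, and let $\cT^c$ be the subcategory of
\emph{compact} objects, those $C$ for which $\Hom(C,-)$ preserves coproducts. A
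\emph{class of compact generators} is a skeletally small generating class
$\cS\subseteq\cT^c$. If one exists, $\cT$ is \emph{compactly generated}, and
$\cT^c=\thick(\cS)$ by \cite[Lemma 2.2]{N1}. A semi-orthogonal decomposition
$(\cU,\cV)$ is \emph{compactly generated} if $\cV=\cS^\perp$ for a set
$\cS\subseteq\cT^c$.

For compactly generated $\cT$, the thick subcategory $\cT^\star_\dagger$ consists
of the objects $M$ such that, for each $C\in\cT^c$, the $K$-modules $\Hom(C,M[k])$
\begin{itemize}
\item vanish for $k\ll0$ if $\star=+$, for $k\gg0$ if $\star=-$, and for $|k|\gg0$
if $\star=b$;
\item have finite length if $\dagger=fl$.
\end{itemize}
The symbol $\emptyset$ imposes no condition. It suffices to let $C$ run through a
class of compact generators. We call $\cT$ \emph{homologically locally bounded} if
$\cT^c\subseteq\cT^b$.

The derived category $\cD(\cA)$ of a small dg category has the representable
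modules $A^\wedge$ as compact generators, and we put
$\cD^\star_\dagger(\cA)=\cD(\cA)^\star_\dagger$. For a small $K$-linear category
$\cB$, the module $\Hom(B_1^\wedge,B_2^\wedge[k])$ is $\cB(B_1,B_2)$ for $k=0$ and
zero otherwise. Hence $\cD(\cB)$ is homologically locally bounded.

Finally, let $J$ be the product of the injective envelopes of the modules
$K/\mathfrak m$, over all maximal ideals $\mathfrak m$, and put
$(-)^\vee=\Hom_K(-,J)$. This functor is exact and faithful. Since
$(K/\mathfrak m)^\vee\cong K/\mathfrak m$, it preserves finite length.

\subsection{Two classical theorems:}
A triangulated category is \emph{algebraic} if it is equivalent to the stable
category of a Frobenius category. Derived categories of small dg categories are
algebraic, and so are triangulated subcategories of algebraic categories.

\begin{theorem}[{Brown representability, \cite[Theorem 3.1]{N2}}]\label{thm.brown}
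On a compactly generated triangulated category, every contravariant cohomological
functor to $K$-modules that takes coproducts to products is representable.
\end{theorem}

\begin{theorem}[{Keller, \cite[Section 9.2]{K1}, see also
\cite[Theorem 3.8]{K2}}]\label{thm.keller}
Let $\cT$ be an algebraic triangulated category with coproducts, $\cB$ a small
$K$-linear category and $F:\cB\lra\cT$ a fully faithful functor. If the objects $FB$
are compact generators and $\Hom(FB_1,FB_2[k])=0$ for all $B_1,B_2\in\cB$ and
$k\neq0$, then there is a triangulated equivalence $\cD(\cB)\simeq\cT$.
\end{theorem}

\section{Lifting of TTF triples and of recollements}\label{sect.lift}

All the decompositions we need come from the following well-known consequence of
Brown representability.

\begin{lemma}\label{lem.brown}
Let $\cE$ be a localizing subcategory of a triangulated category $\cT$ with
coproducts. If $\cS$ is a class of compact generators of the category $\cE$, closed
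under shifts, then $(\cE,\cS^\perp)$ is a semi-orthogonal decomposition of $\cT$.
\end{lemma}

\begin{proof}
For $M\in\cT$, Theorem \ref{thm.brown} gives a morphism $E_M\lra M$, with
$E_M\in\cE$, that induces an isomorphism $\Hom(-,E_M)\cong\Hom(-,M)$ on $\cE$. Its
cone lies in $\cE^\perp$, so $(\cE,\cE^\perp)$ is a semi-orthogonal decomposition.
If $M\in\cS^\perp$, then $E_M\in\cE\cap\cS^\perp=0$. Thus $\cS^\perp=\cE^\perp$.
\end{proof}

\begin{setup}\label{setup}
In the rest of this section (\ref{rec}) is a recollement of thick subcategories
$\cY,\cD,\cX$ of compactly generated triangulated categories $\hY,\hD,\hX$, with
$\hY^c\subseteq\cY$, $\hD^c\subseteq\cD$ and $\hX^c\subseteq\cX$. Preservation of
compact objects refers to $\hY^c,\hD^c,\hX^c$. Inside $\hD$ we put
\[
\cP=j_!(\hX^c),\qquad \cQ=i_*(\hY^c),\qquad
(\cU,\cV,\cW)=(\Loc(\cP),\ \cP^\perp,\ \cQ^\perp).
\]
\end{setup}

Since $\hX^c$ generates $\hX$ and $\hY^c$ generates $\hY$, the adjunctions
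$j_!\dashv j^*$ and $i_*\dashv i^!$ give
\begin{equation}\label{restr}
\cV\cap\cD=\Ker(j^*)=\Img(i_*),\qquad \cW\cap\cD=\Ker(i^!)=\Img(j_*).
\end{equation}

\begin{proposition}\label{prop.triple}
If $j_!,j^*,i^*,i_*$ preserve compact objects, the following assertions hold:
\begin{enumerate}
\item $(\cU,\cV,\cW)$ is a TTF triple, extendable to the right, and $\cV=\Loc(\cQ)$.
\item $\cU\cap\hD^c=\cP$ and $\cV\cap\hD^c=\cQ$.
\item The TTF triple of (\ref{rec}) lifts to $(\cU,\cV,\cW)$ provided that
$\Img(j_!)\subseteq\cU$. This inclusion holds if $\Img(i_*)$ cogenerates $\cV$ or
if $\cD$ cogenerates $\hD$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) The classes $\cP$ and $\cQ$ consist of compact objects, so $\cU$, $\cV$ and $\cW$
are all localizing. We apply Lemma \ref{lem.brown} to each in turn. For $\cU$ it
gives the decomposition $(\cU,\cV)$.

For $C\in\hD^c$, the outer terms of the triangle (I) lie in $\cP\subseteq\cU$ and in
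$\cQ\subseteq\cV$. Hence
\begin{equation}\label{key}
\Hom(C,-)\cong\Hom(i_*i^*C,-)\quad\text{on }\cV .
\end{equation}
Therefore $\cQ$ generates $\cV$, and the lemma gives the decomposition $(\cV,\cW)$.
As it applies equally to $\Loc(\cQ)$, we have $\cV={}^\perp\cW=\Loc(\cQ)$.

By (\ref{restr}), the outer terms of the triangle (II) lie in $\cV$ and in $\cW$.
Hence
\begin{equation}\label{key2}
\Hom(C,-)\cong\Hom(j_*j^*C,-)\quad\text{on }\cW .
\end{equation}
Therefore the objects $j_*j^*C$ are compact in $\cW$ and generate it, and the lemma
gives the decomposition $(\cW,\cW^\perp)$.

2) We have seen that (I) is the truncation triangle of $C\in\hD^c$ for $(\cU,\cV)$.
So $C\cong j_!j^*C\in\cP$ if $C\in\cU$, and $C\cong i_*i^*C\in\cQ$ if $C\in\cV$.

3) The first claim follows from (\ref{restr}) and from
$\cU\cap\cD\subseteq{}^\perp\Img(i_*)\cap\cD=\Img(j_!)$. For the second, let
$U\lra j_!X\lra V\plus$ be the truncation triangle for $(\cU,\cV)$, where
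$X\in\cX$. For all $Y\in\cY$ we have $\Hom(V,i_*Y)\cong\Hom(j_!X,i_*Y)=0$. The
functor $\Hom(V,-)$ also vanishes on $\Img(j_*)\subseteq\cW$, and hence on $\cD$ by
(II). Either hypothesis forces $V=0$, that is, $j_!X\in\cU$.
\end{proof}

We can now recover the criterion \cite[Theorem 3.3]{SZ}.

\begin{theorem}\label{thm.criterion}
In Setup \ref{setup}, each of the following assertions implies the next one:
\begin{enumerate}
\item The recollement (\ref{rec}) lifts to the upper part
$(\hY\equiv\hD\equiv\hX)$ of a ladder of height two.
\item Its TTF triple lifts to a TTF triple $(\cU',\cV',\cW')$ in $\hD$ whose two
decompositions are compactly generated, with $\cU'\cap\hD^c=j_!(\hX^c)$ and
$\cV'\cap\hD^c=i_*(\hY^c)$.
\item Compact objects are preserved by $j_!,j^*,i^*$ and $i_*$.
\end{enumerate}
The triple in assertion 2 is necessarily $(\cU,\cV,\cW)$ and is extendable to the
right. Assertion 3 implies assertion 2 if $\Img(i_*)$ cogenerates
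$\Loc(i_*(\hY^c))$ or if $\cD$ cogenerates $\hD$.
\end{theorem}

\begin{proof}
The last sentence is contained in Proposition \ref{prop.triple}.

$1)\Longrightarrow2)$ Each of the lifted functors
$\hat j_!,\hat j^*,\hat i^*,\hat i_*$ has a right adjoint which is itself a left
adjoint, and so preserves coproducts. Hence these four functors preserve compact
objects, and Proposition \ref{prop.triple} applies. By (\ref{restr}) for the lifted
recollement, $\cV=\Img(\hat i_*)$. Thus
$\cU={}^\perp\cV=\Img(\hat j_!)\supseteq\Img(j_!)$, as required.

$2)\Longrightarrow3)$ The functors $j_!$ and $i_*$ preserve compact objects by
hypothesis. Let $\rho:\hD\lra\cV'$ be right adjoint to the inclusion. It preserves
coproducts, because $\cV'$ and $\cW'$ are both closed under them. For $C\in\hD^c$,
the triangle (I) is the truncation triangle for $(\cU',\cV')$, so
\[
\Hom(i_*i^*C,-)\cong\Hom(i_*i^*C,\rho(-))\cong\Hom(C,\rho(-))\quad\text{on }\hD .
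\]
Thus $i_*i^*C$ is compact, and by (I) so is $j_!j^*C$. These objects then lie in
$i_*(\hY^c)$ and $j_!(\hX^c)$, respectively. As $i_*$ and $j_!$ are fully faithful,
$i^*C$ and $j^*C$ are compact.

Finally, assertion 2 gives $\cV'=(\cU'\cap\hD^c)^\perp=\cP^\perp=\cV$. So the
triple is $(\cU,\cV,\cW)$, which is extendable to the right by
Proposition \ref{prop.triple}.
\end{proof}

The next result contains \cite[Theorem 3.14]{SZ}. The theorem of the introduction is
its second assertion for $\hD=\cD(\cA)$.

\begin{theorem}\label{thm.main}
In Setup \ref{setup}, suppose that
$(\cY,\cD,\cX)=(\hY^\star_\dagger,\hD^\star_\dagger,\hX^\star_\dagger)$, where
$\star\in\{\emptyset,+,-,b\}$ and $\dagger\in\{\emptyset,fl\}$, and that
$j_!,j^*,i^*,i_*$ preserve compact objects. If $\star\in\{+,-\}$, suppose also that
$\hY$ is homologically locally bounded, which is automatic when $\hY$ is the derived
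category of a small $K$-linear category. Then:
\begin{enumerate}
\item $\Img(i_*)$ cogenerates $\cV=\Loc(i_*(\hY^c))$, and the TTF triple of
(\ref{rec}) lifts to $(\cU,\cV,\cW)$. In particular, assertion 2 of
Theorem \ref{thm.criterion} holds.
\item If $\hD$ is algebraic, $\hY=\cD(\cB)$ and $\hX=\cD(\cC)$, for small $K$-linear
categories $\cB$ and $\cC$, then (\ref{rec}) lifts up to equivalence to the upper
part $(\cD(\cB)\equiv\hD\equiv\cD(\cC))$ of a ladder of height two.
\end{enumerate}
\end{theorem}

\begin{proof}
1) The category $\cV$ is compactly generated by $\cQ$. For each $Y\in\hY^c$,
Theorem \ref{thm.brown} therefore gives an object $I_Y\in\cV$ with
\[
\Hom(-,I_Y)\cong\Hom(i_*Y,-)^\vee\quad\text{on }\cV .
\]
The objects $I_Y$ cogenerate $\cV$, because the objects $i_*Y$ generate it and
$(-)^\vee$ is faithful. For $C\in\hD^c$ and $k\in\mathbb Z$, formula (\ref{key}) and
the full faithfulness of $i_*$ give
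\[
\Hom(C,I_Y[k])\cong\Hom(i_*i^*C[-k],I_Y)\cong\Hom(Y,i^*C[-k])^\vee .
\]
Both $Y$ and $i^*C$ lie in $\hY^c$. If $\star\neq\emptyset$, then
$\hY^c\subseteq\hY^b$, so the last module vanishes for $|k|\gg0$. If $\dagger=fl$,
then $\hY^c\subseteq\hY_{fl}$, so it has finite length. Hence
$I_Y\in\cV\cap\hD^\star_\dagger=\Img(i_*)$, by (\ref{restr}). Thus $\Img(i_*)$
cogenerates $\cV$, and Proposition \ref{prop.triple} gives the rest.

2) By assertion 1 and Proposition \ref{prop.triple}, the triple $(\cU,\cV,\cW)$
lifts the given one and is extendable to the right. Its recollement
$(\cV\equiv\hD\equiv\cW)$ is thus the upper part of a ladder of height two. The
categories $\cV$ and $\cU$ are algebraic, with compact generators $i_*(B^\wedge)$
and $j_!(C^\wedge)$, where $B\in\cB$ and $C\in\cC$. Since $i_*$ and $j_!$ are fully
faithful, Theorem \ref{thm.keller} gives $\cV\simeq\cD(\cB)$ and
$\cW\simeq\cU\simeq\cD(\cC)$. Replacing the outer terms by these equivalent
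categories does not change the TTF triple.
\end{proof}

\begin{remark}
The comparisons made in \cite{SZ} were not needed, but they follow at once. Testing
on the compact generators in (\ref{key}) and (\ref{key2}) gives
$\cV^\star_\dagger=\cV\cap\cD=\Img(i_*)$ and
$\cW^\star_\dagger=\cW\cap\cD=\Img(j_*)$. Triangulated equivalences respect
$(-)^\star_\dagger$, and the truncations of the lifted triple preserve $\cD$. Hence
all six functors obtained in Theorem \ref{thm.main}(2) restrict to the
$(-)^\star_\dagger$-level, where they form a recollement with the same TTF triple as
(\ref{rec}).
\end{remark}

\section{On the cogeneration hypothesis}\label{sect.example}

One might hope to shorten the proof further by proving $3)\Longrightarrow2)$ in
Theorem \ref{thm.criterion} with no extra hypothesis. The following example rules
this out.

\begin{example}
Let $K=\mathbb Z_p$ be the ring of $p$-adic integers and $L=\mathbb Q_p$. Let
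$\hY=\hX=\cD(K)$, and let $\hD$ be the derived category of the abelian category of
$K$-module homomorphisms $M=(M_1\to M_2)$. Put
\[
\cY=\thick(K),\qquad\cX=\thick(K,L),\qquad
\cD=\{M\in\hD\mid M_1\in\cX,\ M_2\in\cY\}.
\]
There is a recollement $(\cY\equiv\cD\equiv\cX)$ as in Setup \ref{setup} such that
$j_!,j^*,i^*,i_*$ preserve compact objects, but whose TTF triple lifts to no TTF
triple in $\hD$.
\end{example}

\begin{proof}
For $N\in\cD(K)$ put $i_*N=(0\to N)$, $j_*N=(N\to0)$ and
$\Delta N=(N\stackrel{1}{\to}N)$. The functors $i_*$ and $j_*$ are fully faithful,
$i_*$ is left adjoint to $M\mapsto M_2$, and $\Delta$ is left adjoint to
$M\mapsto M_1$. The projective objects $\Delta K$ and $i_*K$ are compact generators
of $\hD$, so $\hD^c\subseteq\cD$. The triangles $i_*M_2\lra M\lra j_*M_1\plus$ show
that $(i_*\cY,j_*\cX)$ is a semi-orthogonal decomposition of $\cD$. The triangle for
$M=\Delta L$ gives
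\begin{equation}\label{ext}
\Hom(j_*L,i_*N[1])\cong\Hom_{\cD(K)}(L,N)\quad\text{for all }N\in\cD(K).
\end{equation}
Since $K$ is $p$-adically complete,
$\mathbf R\!\Hom_K(L,K)=\mathbf R\!\varprojlim\,(\cdots\stackrel{p}{\to}K
\stackrel{p}{\to}K)=0$. So (\ref{ext}) vanishes for $N\in\cY$, and
$\cU_0=\thick(\Delta K,j_*L)\subseteq\cD$ satisfies $\Hom(\cU_0,i_*\cY)=0$.

Consider the objects $M$ admitting a triangle $U\lra M\lra i_*Y\plus$ with
$U\in\cU_0$ and $Y\in\cY$. By orthogonality they form a triangulated subcategory.
It is thick, since the triangle is functorial in $M$ and idempotents split. It
contains $i_*K$, $\Delta K$ and $j_*L$, hence also $j_*K$, so it equals $\cD$.
Therefore $(\cU_0,i_*\cY,j_*\cX)$ is a TTF triple in $\cD$. In the resulting
recollement $(\cY\equiv\cD\equiv\cX)$ we have $j^*M=M_1$, $j_!K=\Delta K$,
$i^*\Delta K=0$ and $i^*i_*K=K$, so $j_!,j^*,i^*,i_*$ preserve compact objects.

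Suppose that this triple lifts to $(\cU',\cV',\cW')$. Then $\cV'={}^\perp\cW'$ is
localizing and contains $i_*K$, so it contains $i_*L$. But $j_*L\in\cU'$, and
$\Hom(j_*L,i_*L[1])\neq0$ by (\ref{ext}). This is a contradiction.
\end{proof}

\end{document}
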